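\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem*{theoremA}{\indent\sc Theorem A}
\newtheorem*{theoremB}{\indent\sc Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sn}{\mathbb{S}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathbb{F}_{1,2}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
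\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hypersurfaces of nearly K\"ahler manifolds]{Hopf hypersurfaces and commuting shape operators in nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hopf hypersurfaces of the nearly K\"ahler $\sn^3\times\sn^3$ and $\F$: they come, respectively, from arbitrary surfaces of $\sn^3$ and from Legendrian surfaces of $\sn^5$. With the known cases of $\sn^6$ and $\CP^3$, this completes the classification for homogeneous nearly K\"ahler six-manifolds. We then describe the hypersurfaces whose shape operator commutes with the induced almost contact structure in every strict nearly K\"ahler manifold, with no assumption of dimension or homogeneity. Locally and up to products, they are circle bundles over K\"ahler surfaces of constant scalar curvature, with one exception, which lies in $\sn^7\times\sn^7$. The proofs follow the structure equations of the canonical connection along the Hopf vector field.
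\end{abstract}

\maketitle

\section*{Introduction}

Two conditions organise much of the theory of real hypersurfaces of $\CP^n$. The weaker one defines Hopf hypersurfaces, which Cecil and Ryan~\cite{CecilRyan} related to tubes around complex submanifolds. The stronger one asks that the shape operator commute with the induced almost contact structure, and Okumura~\cite{Okumura} showed that it singles out the tubes around linear subspaces.

Both make sense in a nearly K\"ahler manifold $(Z,\J,g)$, that is, an almost Hermitian manifold with $(\nabla_X\J)X=0$ for all $X$~\cite{Gray}. We always take $Z$ to be \emph{strict}: $\nabla_X\J\neq0$ whenever $X\neq0$. By Butruille~\cite{Butruille}, the simply connected homogeneous examples of dimension six are $\sn^6$, $\sn^3\times\sn^3$, $\CP^3$ and $\F$. In higher dimensions one finds the twistor spaces of positive quaternionic K\"ahler manifolds and many $3$-symmetric spaces~\cite{Nagy,WolfGray}.

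Our hypersurfaces come from two constructions. First, the $3$-symmetric spaces
$$
\sn^3\times\sn^3=\SU(2)^3/\Delta\SU(2)\qquad\text{and}\qquad \sn^7\times\sn^7=\Spin(8)/\G
$$
each carry three Riemannian submersions $\pi_0,\pi_1,\pi_2$ onto a round sphere, $\sn^3$ or $\sn^7$, which are permuted by the $3$-symmetry. They are obtained by forgetting one factor of $\SU(2)^3$, or by enlarging $\G$ to one of the three copies of $\Spin(7)$ which contain it.

Second, put $q_0=(1,1,1)/\sqrt3$ and consider the double fibration
$$
\F=\SU(3)/\mathbb T^2\ \xleftarrow{\ \pi\ }\ \SU(3)\ \xrightarrow{\ q\ }\ \sn^5\subset\C^3,\qquad q(\sigma)=\sigma q_0 .
$$
A surface $\Sigma$ of $\sn^5$ is Legendrian if it is orthogonal to the Hopf circles. For such a surface, we shall see that $\pi$ is an immersion on a dense open subset of the five-manifold $q^{-1}(\Sigma)$. We call $H_\Sigma$ the resulting hypersurface of $\F$.

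Let $H$ be a smooth immersed hypersurface of $Z$, with local unit normal $N$. We write
$$
\xi=-\J N,\qquad \eta=g(\xi,\cdot),\qquad \varphi X=\J X-\eta(X)N,\qquad AX=-\nabla_XN,
$$
and $\dd=\ker\eta\subset TH$. The hypersurface is \emph{Hopf} if $A\xi=\mu\xi$ for some function $\mu$. Since $\xi$ spans the kernel of $\varphi$, this holds whenever $A\varphi=\varphi A$.

Deschamps and Loubeau~\cite{DL} proved that no hypersurface of $\CP^3$ or $\F$ satisfies $A\varphi=\varphi A$. As they explain, the only solutions in $\sn^6$ are open parts of geodesic spheres, and those in $\sn^3\times\sn^3$ had been found by Hu, Yao and Zhang~\cite{HYZ}. Without homogeneity, special cases in dimension six, such as nearly cosymplectic hypersurfaces, are studied in~\cite{FIMU,CD,AD}.

The Hopf condition is much less restrictive. Berndt, Bolton and Woodward~\cite{BBW} showed that the Hopf hypersurfaces of $\sn^6$ are open parts of geodesic spheres or of tubes around almost complex curves. Liefsoens~\cite{Liefsoens} showed that those of $\CP^3$ are locally the preimages of geodesic spheres of $\sn^4$ under the twistor projection. For $\sn^3\times\sn^3$, Hu and Yao~\cite{HY1,HY2} obtained examples, and classifications under additional assumptions such as the number of principal curvatures. For $\F$, we know of no earlier example or classification.

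Our first aim is to settle the two remaining spaces.

\begin{theoremA}
Let $H$ be a connected hypersurface of $Z=\sn^3\times\sn^3$ or $\F$.
\begin{enumerate}
\item[(i)] If $Z=\sn^3\times\sn^3$, then $H$ is Hopf if and only if, for some $j$, it is locally an open part of $\pi_j^{-1}(\Sigma)$, where $\Sigma$ is any surface of $\sn^3$.
\item[(ii)] If $Z=\F$, then $H$ is Hopf if and only if it is locally an open part of $H_\Sigma$, where $\Sigma$ is any Legendrian surface of $\sn^5$.
\end{enumerate}
In both cases $\mu=0$.
\end{theoremA}

Our second aim is to treat the equation $A\varphi=\varphi A$ in an arbitrary ambient space. Let $B$ be a K\"ahler surface (of real dimension four) with constant scalar curvature $24c^2$, $c>0$. We denote by $P(B)$ the circle bundle of its canonical bundle, with the metric $g_B+(\vartheta/3c)^2$, where $\vartheta$ is the connection form, so that $d\vartheta$ is the Ricci form.

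\begin{theoremB}
Let $Z$ be a strict nearly K\"ahler manifold of any dimension, not necessarily homogeneous or complete. A hypersurface $H$ satisfies $A\varphi=\varphi A$ if and only if, locally, $Z=Z_1\times Z'$ and $H=H_1\times Z'$, where $Z'$ is nearly K\"ahler (possibly a point) and, after rescaling, one of the following holds.
\begin{enumerate}
\item[(i)] $Z_1$ is open in $\sn^7\times\sn^7$ and $H_1$ is open in $\pi_j^{-1}(\sn^6)$, for an equator $\sn^6\subset\sn^7$.
\item[(ii)] $Z_1$ has dimension six and scalar curvature $30$, $\mu$ is constant, and $H_1$ is isometric to an open part of $P(B)$, with $\xi$ tangent to the fibres, for a K\"ahler surface $B$ of constant scalar curvature $24(1+\mu^2)$.
\end{enumerate}
Every K\"ahler surface of constant scalar curvature at least $24$ occurs locally in {\rm(ii)}.
\end{theoremB}

The last assertion is local, and we do not determine which surfaces $B$ occur when $Z_1$ is complete.

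The examples in $\F$ have the following properties, the second of which contains the theorem of~\cite{DL} for this space.

\begin{corollary}\label{corF}
The nearly K\"ahler $\F$ has no complete Hopf hypersurface. On any of its Hopf hypersurfaces, the points where $A\varphi=\varphi A$ form a nowhere dense set. The hypersurface $H_\Sigma$ is minimal if and only if the cone over $\Sigma$ is special Lagrangian for $dz_1\wedge dz_2\wedge dz_3$.
\end{corollary}

Theorem B carries both the non-existence result of~\cite{DL} and the homogeneous classification to all dimensions.

\begin{corollary}\label{corT}
The nearly K\"ahler twistor space of a positive quaternionic K\"ahler manifold of dimension at least eight has no hypersurface with $A\varphi=\varphi A$.
\end{corollary}

\begin{corollary}\label{corH}
Locally, and up to products and scale, the hypersurfaces with $A\varphi=\varphi A$ of homogeneous strict nearly K\"ahler manifolds are the geodesic spheres of $\sn^6$ and the hypersurfaces $\pi_j^{-1}(\sn^{n-1})$ of $\sn^n\times\sn^n$, where $n=3$ or $7$ and $\sn^{n-1}$ is an equator.
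\end{corollary}

\section{Curvature properties of Hopf hypersurfaces}\label{sec1}

We write $iX$ for $\J X$ and use the Hermitian product $\la X,Y\ra=g(X,Y)+ig(X,\J Y)$, which is linear in $X$. The canonical connection of $Z$ is $D=\nabla+\frac12T$, where $T(X,Y)=-\J(\nabla_X\J)Y$ is its torsion. We use the following standard facts~\cite{Gray,Kirichenko,Nagy}. The tensors $g$, $\J$ and $T$ are $D$-parallel, the curvature $R$ of $D$ satisfies $R(iX,iY)=R(X,Y)$, and
$$
\Psi(X,Y,W)=\la W,T(X,Y)\ra
$$
is a complex trilinear alternating form. In particular, $T$ is antilinear in each variable. Strictness means that $\Psi(X,\cdot,\cdot)\neq0$ for $X\neq0$.

Along a hypersurface, put $K=T(\xi,\cdot)$. From $N=i\xi$ and $D_XN=-AX+\frac12T(X,N)$, we get
\begin{equation}\label{Dxi}
D_X\xi=iAX+\tfrac12KX,\qquad X\in TH.
\end{equation}

For the rest of this section, $Z$ is $\F$ or $\sn^3\times\sn^3$. A local section of $\SU(3)\to Z$, or of $\SU(2)^3\to Z$, gives a \emph{homogeneous frame}, that is, a unitary identification $\Theta:TZ\to\C^3$ in which $D=d+\Gamma$, as follows.

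For $\F$, let $\alpha$ be the Maurer--Cartan form of $\SU(3)$ and take
$$
\Theta=(\alpha_{23},\alpha_{31},\alpha_{12}),\qquad
\Gamma=\diag(\alpha_{22}-\alpha_{33},\ \alpha_{33}-\alpha_{11},\ \alpha_{11}-\alpha_{22}).
$$
For $\sn^3\times\sn^3$, let $\alpha^0,\alpha^1,\alpha^2$ be the $\R^3$-valued Maurer--Cartan forms of the three factors, with $d\alpha^j_1=\alpha^j_2\wedge\alpha^j_3$ and cyclically. With $w=e^{2\pi i/3}$, take
$$
\Theta=\tfrac13(\alpha^0+w\alpha^1+w^2\alpha^2),\qquad \Gamma X=\tfrac13X\times(\alpha^0+\alpha^1+\alpha^2).
$$
The dot and cross products are always extended complex bilinearly. In both cases, the Maurer--Cartan equations give $T(X,Y)=\bar X\times\bar Y$, so $\Psi=\det$. They also give the curvature matrices, which are respectively
\begin{equation}\label{curv}
R_{jl}=\delta_{jl}\Big(3\Theta_j\wedge\bar\Theta_j-\sum_n\Theta_n\wedge\bar\Theta_n\Big)
\quad\text{and}\quad
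R_{jl}=\Theta_j\wedge\bar\Theta_l-\Theta_l\wedge\bar\Theta_j .
\end{equation}

Let $H$ be a Hopf hypersurface and $u=\Theta(\xi)$. A prime denotes the derivative along $\xi$. An \emph{adapted frame} is a unitary frame $(e_0,e_1,e_2)$ along $H$, of determinant one, with $e_0=\xi$. Its coframe restricts to $(\eta,\theta_1,\theta_2)$ on $H$. We put $\omega_{jl}=\la De_l,e_j\ra$ and form the columns $\theta=(\theta_1,\theta_2)$ and $\beta=(\omega_{10},\omega_{20})$. On $\dd=\C^2$, the symmetric operator $A$ reads $X\mapsto LX-iS\bar X$, with $L$ a Hermitian and $S$ a symmetric matrix. So \eqref{Dxi} becomes
\begin{equation}\label{beta}
\omega_{00}=i\mu\eta,\qquad \beta=iL\theta+Q\bar\theta,\qquad Q=S+\tfrac12\eps,\qquad
\eps=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Since $D_\xi\xi=i\mu\xi$, solving a linear equation along the flow of $\xi$ yields adapted frames with $D_\xi e_a=-\frac i2\mu e_a$ for $a=1,2$. We call them \emph{normalised}.

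For $X\in\dd$, Equation~\eqref{curv} shows that $R(\xi,X)\xi$ is respectively
$$
\big(3u_j^2\bar X_j-3|u_j|^2X_j\big)_{j=1,2,3}\qquad\text{and}\qquad (u\cdot X)\bar u-X-(u\cdot u)\bar X .
$$
In the basis $(e_1,e_2)$ of $\dd$, this takes the form
\begin{equation}\label{jacobi}
R(\xi,X)\xi=(v\cdot\bar X-\bar v\cdot X)\,\xi-(C+1)X+F\bar X,
\end{equation}
where, for $\F$,
\begin{gather*}
v_a=3\sum_j|u_j|^2u_j\bar e_{aj},\qquad (C+1)_{ab}=3\sum_j|u_j|^2\bar e_{aj}e_{bj},\\
F_{ab}=3\sum_ju_j^2\bar e_{aj}\bar e_{bj},
\end{gather*}
and, for $\sn^3\times\sn^3$,
$$
v_a=-(u\cdot u)\,\overline{u\cdot e_a},\qquad C_{ab}=-(\overline{u\cdot e_a})(u\cdot e_b),\qquad F_{ab}=-(u\cdot u)\,\overline{e_a\cdot e_b}.
$$

\begin{lemma}\label{lemCF}
The determinant of $F$ is $27(u_1u_2u_3)^2$ for $\F$ and $(u\cdot u)^3$ for $\sn^3\times\sn^3$. The matrix $CF$ is symmetric. In a normalised frame, $C'=0$ and $F'=3i\mu F$.
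\end{lemma}

\begin{proof}
The first statement is the Cauchy--Binet formula, since $\bar e_1\times\bar e_2=u$.

A unitary change $U$ of the basis of $\dd$ replaces $CF$ by $U^*CF\bar U$, so symmetry can be checked in any unitary basis. For $\F$, write $u_j=|u_j|e^{i\chi_j}$ and choose $e_{aj}\in e^{i\chi_j}\R$. Then $F=C+1$ is real and symmetric. For $\sn^3\times\sn^3$, up to a rotation and a phase, $u=(\cos\tau,i\sin\tau,0)$. In the basis $(i\sin\tau,\cos\tau,0)$, $(0,0,1)$, both $C$ and $F$ are diagonal.

Finally, in a homogeneous frame which is parallel along an integral curve of $\xi$, we have $u'=i\mu u$ and $e_a'=-\frac i2\mu e_a$. The last statement follows from the formulas above.
\end{proof}

To turn matrices into vectors, put, for $x\in\C^3$,
$$
\hat x=\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix},\quad\text{so that}\quad
\hat x\hat y=x\cdot y+i\,\widehat{x\times y},\quad \eps\,\overline{\hat x}=-\hat{\bar x}\,\eps .
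$$
We write
$$
L=\lambda+\hat p,\qquad S=\hat s\eps,\quad s=a+ib,\qquad C=-\tfrac h2+\hat k,\qquad F=\hat f\eps,
$$
with $\lambda,h\in\R$, $p,a,b,k\in\R^3$ and $f\in\C^3$. A matrix $M\eps$ is symmetric exactly when $\tr M=0$. So, in a normalised frame, Lemma~\ref{lemCF} gives
\begin{equation}\label{kf}
h'=0,\qquad k'=0,\qquad f'=3i\mu f,\qquad k\cdot f=0,\qquad \det F=-f\cdot f .
\end{equation}
In these variables, the Riccati equation of $A$ along $\xi$ becomes linear.

\begin{lemma}\label{lemODE}
In a normalised frame,
\begin{gather}
d\mu=\mu'\eta+2\im(\bar v\cdot\theta),\label{dmu}\\
\lambda'=0,\qquad p'=2b,\qquad s'=2i\mu s-2ip+f,\label{ode}\\
2p\cdot s=\mu-\lambda,\qquad |a|^2+|b|^2=|p|^2+\lambda(\lambda-\mu)+\tfrac h2-\tfrac14,\label{scal}\\
k=(2\lambda-\mu)p+a-2a\times b.\label{vect}
\end{gather}
\end{lemma}

\begin{proof}
We contract the structure equations with $\xi$ and use \eqref{beta} and \eqref{jacobi}. The equation for $d\eta$ gives $\iota_\xi d\eta=0$. The one for $d\omega_{00}$ then gives $i(\mu'\eta-d\mu)=v\cdot\bar\theta-\bar v\cdot\theta$, which is \eqref{dmu}. Those for $d\theta$ and $d\beta$ give
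$$
\Lie_\xi\theta=\tfrac i2\mu\theta+\beta+\eps\bar\theta,\qquad
\Lie_\xi\beta=\tfrac{3i}2\mu\beta-(C+1)\theta+F\bar\theta .
$$
Substituting $\beta=iL\theta+Q\bar\theta$ and comparing the coefficients of $\theta$ and $\bar\theta$, we obtain
\begin{gather}
iL'-L^2+\mu L+Q(\bar Q+\eps)+C+1=0,\label{ric1}\\
Q'+iL(Q+\eps)-iQ\bar L=2i\mu Q+F.\label{ric2}
\end{gather}
Since $Q=(\frac12+\hat s)\eps$, we have
\begin{align*}
Q(\bar Q+\eps)&=(\tfrac12+\hat s)(\hat{\bar s}-\tfrac32)=|a|^2+|b|^2-\tfrac34+2\,\widehat{a\times b}-\hat a-2i\hat b,\\
L(Q+\eps)-Q\bar L&=\big((\lambda+\hat p)(\tfrac32+\hat s)-(\tfrac12+\hat s)(\lambda-\hat p)\big)\eps=(\lambda+2p\cdot s+2\hat p)\eps .
\end{align*}
The anti-Hermitian part of \eqref{ric1} gives $\lambda'$ and $p'$. Its Hermitian part gives the second equation of \eqref{scal}, and \eqref{vect}. The scalar and vector parts of \eqref{ric2} give the two remaining equations.
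\end{proof}

The next result is the main step towards Theorem A.

\begin{proposition}\label{propmu}
The function $\mu$ is constant along the integral curves of $\xi$.
\end{proposition}

\begin{proof}
We work on one integral curve. Put
$$
\zeta=\mu-\lambda,\quad r=|p|^2,\quad x=k\cdot p,\quad y=k\cdot a,\quad z=k\cdot b,\quad Y=y+\tfrac12\mu\zeta .
$$
By \eqref{scal}, $p\cdot a=\zeta/2$ and $p\cdot b=0$, so $r$ is constant. By \eqref{kf} and \eqref{ode},
\begin{equation}\label{xyz}
x'=2z,\qquad y'=-2\mu z,\qquad z'=2\mu y-2x,
\end{equation}
so $x^2+y^2+z^2$ is constant as well.

Taking the products of \eqref{vect} with $b$ and $a$, and using \eqref{scal}, we find
\begin{gather*}
a\cdot b=z,\qquad |a|^2=Y-\lambda\zeta,\qquad |b|^2=r+\tfrac h2-\tfrac14-Y,\\
|a-k|^2=\zeta^2-Y+|k|^2,\qquad (a-k)\cdot p=\tfrac12\zeta-x .
\end{gather*}
Equation~\eqref{vect} also implies $(a-k)\times p=\zeta b$. Taking squared norms gives
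\begin{equation}\label{first}
x^2-\zeta x+\tfrac h2\zeta^2-r|k|^2=(\zeta^2-r)Y .
\end{equation}
In the same way, $2a\times b=(\lambda-\zeta)p+(a-k)$ gives
$$
4z^2=(Y-\lambda\zeta)(4r+2h-4Y)-(\lambda-\zeta)^2r+2(\lambda-\zeta)x-|k|^2 .
$$
Adding $4y^2=(2Y-\mu\zeta)^2$ and the value of $4x^2$ given by \eqref{first}, we obtain
\begin{equation}\label{second}
4(x^2+y^2+z^2)=2\mu x+2hy+\mu^2(\zeta^2-r)-h\mu\zeta+(4r-1)|k|^2 .
\end{equation}

Suppose that $\mu$ is not constant. On an interval where $\mu\mu'\neq0$, we use $\mu$ as the variable. By \eqref{xyz}, $y_\mu=-\mu x_\mu$, and the derivative of \eqref{second} is the Euler equation
\begin{equation}\label{euler}
2x+2(1-h)\mu x_\mu=-4\mu^3+6\lambda\mu^2+2(r+h-\lambda^2)\mu-h\lambda .
\end{equation}
Thus $x$ is a polynomial plus, when $h\neq1$, a combination of $|\mu|^\nu$ and $|\mu|^\nu\log|\mu|$, with $\nu=1/(h-1)$. In particular, $x$ and $y$ extend analytically to a half-line of values of $\mu$, and the identity \eqref{first} remains true there.

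Let $|\mu|\to\infty$ on this half-line. The leading term of $x$ is a non-zero multiple of $|\mu|^j$ or $|\mu|^j\log|\mu|$, and $j\geq3$ by \eqref{euler}. Then $y\sim-\frac j{j+1}\mu x$, while \eqref{first} gives $x^2\sim\mu^2y$. Hence $x\sim-\frac j{j+1}\mu^3$, so $j=3$ and $x\sim-\frac34\mu^3$. The cubic terms of \eqref{euler} now force $h=\frac49$. Therefore $\nu=-\frac95$ and, for some constants $x_1$ and $x_2$,
\begin{align*}
x&=-\tfrac34\mu^3+x_2\mu^2+x_1\mu+O(1),\\
y&=\tfrac9{16}\mu^4-\tfrac23x_2\mu^3-\tfrac12x_1\mu^2+O(1).
\end{align*}
The terms in $\mu^2$ of \eqref{euler} give $x_2=\frac{27}{19}\lambda$, and the terms in $\mu^5$ of \eqref{first} give $x_2=\frac{27}{20}\lambda$. So $\lambda=x_2=0$. The terms in $\mu$ of \eqref{euler} and in $\mu^4$ of \eqref{first} then give
$$
x_1=\tfrac27+\tfrac9{14}r\qquad\text{and}\qquad x_1=\tfrac14+\tfrac9{16}r .
$$
These are incompatible, because $r\geq0$.
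\end{proof}

This leaves only two possible positions for the Hopf vector field.

\begin{proposition}\label{dichotomy}
Let $H$ be a connected Hopf hypersurface. Then either $\det F$ vanishes identically or, near every point, there is a homogeneous frame in which
$$
u=e^{i\psi}u^0,\qquad e^{3i\psi}=\pm1,
$$
where $u^0$ is real for $\sn^3\times\sn^3$ and $u^0=q_0$ for $\F$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the open set where $\det F\neq0$. We first show that $v=0$ on $\mathcal U$. Otherwise, by \eqref{dmu}, $\mu$ is not locally constant on $\mathcal U$. We can then find a point of $\mathcal U$ where $\mu\neq0$ and where $\varpi=2\sqrt{1+\mu^2}$ differs from $3|\mu|$, $6|\mu|$ and $9|\mu|$. On the integral curve through this point, $\mu$ is constant, $f=e^{3i\mu t}f(0)$, and \eqref{ode} gives
$$
p'''+\varpi^2p'=10\mu\re f .
$$
So $p=p_0+\re(p_1e^{i\varpi t})+\re(cf)$, with constant vectors $p_0$, $p_1$ and a constant $c\neq0$. By our choice of $\mu$, the coefficient of $e^{6i\mu t}$ in $|p|^2$ is $\frac14c^2f(0)\cdot f(0)$, which is not zero by \eqref{kf}. This is impossible, since $|p|^2$ is constant.

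On $\mathcal U$, the equation $v=0$ says that $\bar u$ is proportional to $u$ for $\sn^3\times\sn^3$, and that $|u_j|^2=\frac13$ for $\F$. In the second case, a change of homogeneous frame makes the three arguments equal. So $u=e^{i\psi}u^0$ locally, with $u^0$ as in the statement.

Take an adapted frame in which $e^{i\psi/2}e_1$ and $e^{i\psi/2}e_2$ are real. As $Du^0$ is real for $\sn^3\times\sn^3$ and imaginary for $\F$, we have $\beta=\pm e^{3i\psi}\bar\beta$, hence $Q=\mp ie^{3i\psi}\bar L$. But $Q_{21}-Q_{12}=1$ by \eqref{beta}, and $\bar L_{21}-\bar L_{12}$ is imaginary, so $e^{3i\psi}$ is real. By Lemma~\ref{lemCF}, $\det F=e^{6i\psi}=1$ on $\mathcal U$. Hence $\mathcal U$ is closed, and it is either empty or equal to $H$.
\end{proof}

\section{The case $Z=\F$}

We start by excluding the first alternative of Proposition~\ref{dichotomy}. As in~\cite{DL,Liefsoens}, a horizontal normal is handled with the twistor projection.

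\begin{proposition}\label{Fhor}
On a Hopf hypersurface of $\F$, the function $u_1u_2u_3$ cannot vanish identically.
\end{proposition}

\begin{proof}
Otherwise one coordinate, say $u_3$, vanishes on an open set. The distribution $\Theta_1=\Theta_2=0$ is vertical for one of the three twistor projections $\F\to\CP^2$, and $N$ is orthogonal to it. So $H$ is locally an open part of the preimage of a hypersurface $M$ of $\CP^2$, and $N$ is the horizontal lift of its normal $n$.

A point of $H$ above $x\in M$ is a complex structure $I$ on $T_x\CP^2$, and there $\xi$ projects to $-In$. The projection is a Riemannian submersion, so $In$ is a principal direction of $M$. When $I$ describes an open subset of the fibre, $In$ describes an open subset of the unit sphere of $T_xM$. Hence $M$ is totally umbilical. But $\CP^2$ has no totally umbilical hypersurface~\cite{TT}.
\end{proof}

We turn to the hypersurfaces $H_\Sigma$. Let $\Pi\subset\R^3$ be the plane orthogonal to $q_0$, and $j=q_0\times\cdot\,$. A vector tangent to $\SU(3)$ at $\sigma$ is described by $\Theta=x+iy$ and $\alpha_{ll}=it_l$, with $x,y\in\R^3$ and $t\in\Pi$. In these terms,
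\begin{equation}\label{dq}
\sigma^{-1}dq=\alpha q_0=jx+\tfrac i{\sqrt3}(t-y)+i(y_1+y_2+y_3)q_0,
\end{equation}
and therefore
\begin{equation}\label{contact}
\la dq,q\ra=\tfrac{2i}3(y_1+y_2+y_3).
\end{equation}
If $\Sigma$ is Legendrian and $\sigma\in q^{-1}(\Sigma)$, then $\Lambda_\sigma=\sigma^{-1}T_{q(\sigma)}\Sigma$ is a Lagrangian plane of $\Pi\oplus i\Pi$.

\begin{lemma}\label{Fex}
The restriction of $\pi$ to $q^{-1}(\Sigma)$ is an immersion at $\sigma$ if and only if $\Lambda_\sigma\cap i\Pi=0$. In that case, $\Lambda_\sigma=\{X+iMX:X\in\Pi\}$ for a symmetric endomorphism $M$ of $\Pi$. In the frame $\sigma$ we can take $\xi=q_0$, and then
\begin{equation}\label{AF}
A(x+iy)=\tfrac i2\,j(x+iy)-\sqrt3\,jMjx,\qquad x\in\R^3,\ y\in\Pi .
\end{equation}
In particular, $A\xi=0$. Each fibre of $q^{-1}(\Sigma)\to\Sigma$ contains a point where $\pi$ is not an immersion, and a dense set of points where it is an immersion with $M\neq0$.
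\end{lemma}

\begin{proof}
By \eqref{dq} and \eqref{contact}, the tangent space of $q^{-1}(\Sigma)$ is defined by
$$
y\in\Pi,\qquad jx+\tfrac i{\sqrt3}(t-y)\in\Lambda_\sigma .
$$
The kernel of $d\pi$ is given by $x=y=0$, which proves the criterion. A Lagrangian plane transverse to $i\Pi$ is the graph of a symmetric $M$, and then $t=y+\sqrt3Mjx$. The vector $iq_0$ is a unit normal, so $\xi=q_0$ and $D\xi=\Gamma q_0=-ijt$. Since $K(x+iy)=j(x-iy)$, Equation~\eqref{Dxi} gives \eqref{AF}.

Along a fibre, $\Lambda_\sigma$ describes an orbit of the stabiliser $\SU(2)$ of $q_0$. Every Lagrangian plane is the image of $\Pi$ by a unitary map. So, for some $\tau_0$, this orbit contains all the planes $e^{i\tau}\R\oplus e^{i(\tau_0-\tau)}\R$, written in an orthonormal basis of $\Pi$. For $\tau=\pi/2$, such a plane meets $i\Pi$. For generic $\tau$, it is transverse to $i\Pi$ and different from $\Pi$. The fibre is connected, so density follows by analyticity.
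\end{proof}

\begin{proposition}\label{Fclass}
A Hopf hypersurface of $\F$ is locally an open part of some $H_\Sigma$.
\end{proposition}

\begin{proof}
We may take $H$ connected and simply connected. By Propositions~\ref{dichotomy} and~\ref{Fhor}, $|u_l|^2=\frac13$ and, for one choice of $N$, $u_1u_2u_3=3^{-3/2}$. The torus $\mathbb T^2$ acts on $\C^3$ through all the diagonal matrices of $\SU(3)$, with a kernel of order three. So the frames in which $u=q_0$ form a covering of $H$, and $H$ lifts to an immersion $\sigma:H\to\SU(3)$ with $u=q_0$.

On $H$ we have $y_1+y_2+y_3=0$, so $q\circ\sigma$ is tangent to the contact distribution of $\sn^5$, by \eqref{contact}. Its rank is therefore at most two. It is also at least two, because the fibres of $q$ have dimension three. Locally, the image of $q\circ\sigma$ is thus a Legendrian surface $\Sigma$, and $\sigma(H)$ is open in $q^{-1}(\Sigma)$.
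\end{proof}

Lemma~\ref{Fex} and Proposition~\ref{Fclass} prove part (ii) of Theorem A.

\begin{proof}[Proof of Corollary~\ref{corF}]
Suppose that $H$ is complete. Pass to its universal cover and let $\sigma$ be the lift above. The left-invariant vector fields tangent to the fibres of $q$ induce vector fields on $H$. These have constant length, so they are complete. Their flows preserve $q\circ\sigma$, hence the image of its differential, and they move $\sigma$ through a whole fibre of $q$. By Lemma~\ref{Fex}, we reach a point where $\pi\circ\sigma$ is not an immersion, a contradiction.

By \eqref{AF}, $A\varphi=\varphi A$ holds exactly where $M=0$, and this closed set is nowhere dense by Lemma~\ref{Fex}. Finally, $\tr A=\sqrt3\tr M=\sqrt3\im\det(1+iM)$. This vanishes if and only if $\im\det(q,\cdot,\cdot)$ vanishes on $T\Sigma$.
\end{proof}

\section{The case $Z=\sn^3\times\sn^3$}\label{sec3}

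We describe the examples in $\sn^n\times\sn^n$ for $n=3$ and $n=7$ together, as the second value is needed for Theorem B. In homogeneous frames, the tangent space is $\C^n$, the connection $D$ preserves $\R^n$, and $T(X,Y)=\bar X\times\bar Y$. The vertical space of $\pi_j$ is $w^j\R^n$.

For $n=3$, this is read from Section~\ref{sec1}. For $n=7$, the isotropy representation is $\R^7\otimes\C$. The invariant form $\Psi$ is thus a multiple of the complexified $\G$-form $(X\times Y)\cdot W$, and we normalise the scale and the phase so that they agree. A vertical space is $\G$-invariant and closed under $T$, hence of the form $e^{i\psi}\R^7$ with $e^{3i\psi}=\pm1$.

By the $3$-symmetry, it is enough to consider $\pi_0$.

\begin{lemma}\label{Sex}
Let $\Sigma$ be a hypersurface of $\sn^n$, with shape operator $A^\Sigma$. On $H=\pi_0^{-1}(\Sigma)$, the vector $\xi$ is real and
$$
A(x+iy)=-\tfrac i2\,\xi\times(x+iy)+iA^\Sigma y,\qquad x,y\in\R^n,\ y\perp\xi,
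$$
where $y$ is identified with $d\pi_0(iy)$. So $H$ is Hopf with $\mu=0$, and $A\varphi=\varphi A$ if and only if $\Sigma$ is totally geodesic.
\end{lemma}

\begin{proof}
The normal $N$ is horizontal, so $\xi$ and $D\xi$ are real. The imaginary part of \eqref{Dxi} gives $\re A(x+iy)=\frac12\xi\times y$. The symmetry of $A$ then gives $\im Ax=-\frac12\xi\times x$. Finally $\im A(iy)=A^\Sigma y$, because $\pi_0$ is a Riemannian submersion.
\end{proof}

In the second alternative of Proposition~\ref{dichotomy}, $\xi$ is vertical for some $\pi_j$, and $j$ is constant by continuity. The fibres of $\pi_j$ are then tangent to $H$, so $H$ is locally open in some $\pi_j^{-1}(\Sigma)$. It remains to exclude the first alternative.

\begin{proposition}\label{Snull}
On a Hopf hypersurface of $\sn^3\times\sn^3$, the function $u\cdot u$ cannot vanish identically.
\end{proposition}

\begin{proof}
If $u\cdot u=0$, then $(u,\bar u,\bar u\times u)$ is an adapted frame, whose last vector is imaginary. Since $D$ is real,
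$$
\beta_1=0,\qquad \omega_{11}=-i\mu\eta,\qquad \omega_{22}=0,\qquad \omega_{12}=\beta_2,\qquad\omega_{21}=-\bar\beta_2 .
$$
By \eqref{beta}, $L=\diag(0,\ell)$, $Q_{11}=Q_{12}=0$ and $Q_{21}=1$. Moreover, $C$ is diagonal. As $\omega_{12}(\xi)=0$, the frame can be normalised by a diagonal change, which preserves these properties. The $(2,1)$ entry of \eqref{ric1} then reads $2Q_{22}=0$. Thus, in the original frame, $\beta_2=i\ell\theta_2+\bar\theta_1$.

In restriction to $\dd$, the structure equations give $d\theta_1=-\bar\theta_1\wedge\theta_2$ and $d\theta_2=i\ell\,\theta_1\wedge\bar\theta_2$, so
$$
d\beta_2=i\,d\ell\wedge\theta_2-(1+\ell^2)\,\theta_1\wedge\bar\theta_2 .
$$
By \eqref{curv}, they also give $d\beta_2=\la Ru,e_2\ra=\theta_1\wedge\bar\theta_2$ on $\dd$. Hence $\ell^2=-2$, which is impossible.
\end{proof}

With Lemma~\ref{Sex}, this proves part (i) of Theorem A.

\section{The case $A\varphi=\varphi A$ in arbitrary dimension}\label{sec4}

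From now on, $Z$ is any strict nearly K\"ahler manifold. We first recall how its local splitting (cf.~\cite{Nagy}) is read from $\Psi$. Call a complex subspace $\mathfrak a$ of $T_xZ$ an \emph{ideal} if $T(\mathfrak a,\cdot)\subset\mathfrak a$, that is, if $\Psi(\mathfrak a,\mathfrak a^\perp,\cdot)=0$.

\begin{lemma}\label{split}
Locally, $Z$ is a product of nearly K\"ahler manifolds whose tangent spaces are exactly the minimal ideals.
\end{lemma}

\begin{proof}
Intersections and orthogonal complements of ideals are ideals, and strictness implies that an ideal $\mathfrak a$ is spanned by $T(\mathfrak a,\mathfrak a)$. Two distinct minimal ideals satisfy $T(\mathfrak a,\mathfrak b)\subset\mathfrak a\cap\mathfrak b=0$, so $\mathfrak b$ is orthogonal to $T(\mathfrak a,\mathfrak a)$, hence to $\mathfrak a$. Thus $T_xZ$ is the orthogonal sum of its finitely many minimal ideals. Since $DT=0$, they form $D$-parallel distributions on simply connected open sets. These are also parallel for $\nabla=D-\frac12T$, and de Rham's theorem applies.
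\end{proof}

By \eqref{Dxi}, the Levi-Civita connection of any hypersurface satisfies
\begin{equation}\label{killing}
\nabla^H_X\xi=\varphi AX+KX .
\end{equation}
As $K$ is skew, $A\varphi=\varphi A$ if and only if $\xi$ is a Killing field of $H$. Assume that this holds. Then $A$ extends to a Hermitian endomorphism $L$ of $TZ|_H$ with $L\xi=\mu\xi$, and
\begin{equation}\label{DL}
D_V\xi=iLV+\tfrac12KV\quad(V\in TH),\qquad D_V\xi+iD_{iV}\xi=KV\quad(V\in\dd).
\end{equation}
We put
$$
\kappa(X,Y)=\Psi(\xi,X,Y)=\la Y,KX\ra,\qquad M=-K^2,
$$
and $\gamma(X,Y)=\la KY,KX\ra=\la MX,Y\ra$. The endomorphism $M$ is Hermitian and non-negative.

\begin{lemma}\label{rule}
Let $X,Y,W\in\dd$ be eigenvectors of $L$, with eigenvalues $\lambda_X,\lambda_Y,\lambda_W$. If $\kappa(X,Y)\neq0$, then $\lambda_X+\lambda_Y=2\mu$. If $\Psi(X,Y,W)\neq0$, then $\lambda_X=\lambda_Y=\lambda_W$.
\end{lemma}

\begin{proof}
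Differentiating \eqref{DL} gives, for all $X,Y\in\dd$,
\begin{align*}
R(X,Y)\xi={}&i(D_XL)Y-i(D_YL)X+iLT(X,Y)\\
&+\tfrac12\big(T(D_X\xi,Y)-T(D_Y\xi,X)+KT(X,Y)\big).
\end{align*}
Consider the part which is antilinear in both $X$ and $Y$. It is zero on the left, because $R(iX,iY)=R(X,Y)$. The first two terms on the right do not contribute, because $D_XL$ is complex linear. What remains is
$$
2LT(X,Y)=T(LX,Y)+T(X,LY).
$$
The component along $\xi$ gives the first statement. If $\Psi(X,Y,W)\neq0$, we get $2\lambda_W=\lambda_X+\lambda_Y$ and its permutations, hence the second.
\end{proof}

In particular, $K$ anticommutes with $L-\mu$, $M$ commutes with $L$, and $\Psi(LX,X,Y)=0$ for all $X,Y\in\dd$. The flow of $\xi$ provides two more identities. On $\dd$, write $d\mu=\delta+\bar\delta$, with $\delta$ complex linear.

\begin{lemma}\label{KY}
For all $X,Y\in\dd$,
\begin{gather}
\delta(X)\kappa(X,Y)=\tfrac i2\Psi(MX,X,Y),\label{ida}\\
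\overline{\delta(X)}\kappa(X,Y)+\Psi\big(KX,(\mu-L)X,Y\big)+\tfrac i2\,\overline{\Psi(KX,X,KY)}=0.\label{idb}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma$ be a $2$-form on $\dd$, extended by zero on $\C\xi$. Its Lie derivative is
$$
(\Lie_\xi\sigma)(X,Y)=(D_\xi\sigma)(X,Y)+\sigma\big(iLX+\tfrac32KX,Y\big)+\sigma\big(X,iLY+\tfrac32KY\big).
$$
The form $\omega_1=g(\varphi\,\cdot,\cdot)$ has $D_\xi\omega_1=0$, while $D_\xi\kappa=i\mu\kappa$. With Lemma~\ref{rule}, we obtain
\begin{equation}\label{lie}
\Lie_\xi\omega_1=3\im\kappa,\qquad \Lie_\xi\kappa=3i(\mu\kappa+\im\gamma).
\end{equation}
The nearly K\"ahler condition shows that $\sigma=\omega_1$ satisfies, for $X,Y\in\dd$,
\begin{equation}\label{ky}
0=(\nabla^H_X\sigma)(X,Y)=(D_X\sigma)(X,Y)+\tfrac12\sigma\big(X,T(X,Y)\big).
\end{equation}
The flow of $\xi$ is isometric and preserves $\dd$. So \eqref{ky} also holds for $\sigma=\frac19\Lie_\xi^2\omega_1=\mu\re\kappa+\im\gamma$. From $D_XK=T(D_X\xi,\cdot)$ and \eqref{DL}, we compute
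\begin{gather*}
(D_X\kappa)(X,Y)=\tfrac12\Psi(KX,X,Y),\qquad \kappa\big(X,T(X,Y)\big)=\overline{\Psi(KX,X,Y)},\\
(D_X\gamma)(X,Y)=\overline{i\Psi(KX,LX,Y)}+\tfrac12\Psi(KX,X,KY),\\
\gamma\big(X,T(X,Y)\big)=\Psi(MX,X,Y).
\end{gather*}
Hence \eqref{ky} says that the real part of
$$
X(\mu)\kappa(X,Y)+\Psi\big(KX,(\mu-L)X,Y\big)+\tfrac i2\,\overline{\Psi(KX,X,KY)}-\tfrac i2\Psi(MX,X,Y)
$$
is zero. This expression is complex linear in $Y$, so it vanishes. Replacing $X$ by $e^{i\tau}X$ and separating the terms in $e^{2i\tau}$ from the constant ones gives the result.
\end{proof}

These identities determine $\Psi$ on the ideal generated by $\xi$.

\begin{proposition}\label{ideal}
On a dense open subset of $H$, the space $\mathfrak a=\C\xi\oplus K\dd$ is a minimal ideal, of complex dimension three or seven. In dimension seven, there is a unitary identification $\mathfrak a=\C^7$ under which $\Psi$ is a positive multiple of the complexified $\G$-form and $\xi$ is a complex multiple of a real vector.
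\end{proposition}

\begin{proof}
Write $\dd=E\oplus\nn$, where $E=K\dd$ and $\nn=\dd\cap\ker K$. By strictness, $E\neq0$. Decompose $E$ into the common eigenspaces $E_\alpha$ of $M$ and $(L-\mu)^2$. They are invariant under $K$ and $L$, and $M=m_\alpha>0$ on $E_\alpha$. We work on a dense open set where all the eigenspaces and kernels involved are locally smooth subbundles.

Taking $X\in E_\alpha$ and $Y=KX$ in \eqref{ida} shows that $\delta=0$ on $E$. So $2i\delta=\la\cdot,U\ra$ for a section $U$ of $\nn$. For eigenvectors $X_1,X_2\in\dd$ of $M$, with eigenvalues $m_1,m_2$, the polarisation of \eqref{ida} is
$$
\delta(X_1)\kappa(X_2,Y)+\delta(X_2)\kappa(X_1,Y)=\tfrac i2(m_1-m_2)\Psi(X_1,X_2,Y).
$$
Together with Lemma~\ref{rule}, this gives
\begin{equation}\label{blocks}
\begin{gathered}
\Psi(E_\alpha,E_\beta,\cdot)=0\quad(\alpha\neq\beta),\qquad \Psi(\xi,\nn,\cdot)=0,\\
m_\alpha\Psi(W,X,\cdot)=\la W,U\ra\,\kappa(X,\cdot)\quad(W\in\nn,\ X\in E_\alpha).
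\end{gathered}
\end{equation}
For $X\in E^0=E\cap\ker(L-\mu)$, Equation~\eqref{idb} gives $\Psi(KX,X,E)=0$. This condition is sesquilinear in $X$, so
\begin{equation}\label{E0}
\Psi(E^0,E^0,E)=0 .
\end{equation}
For any other eigenvector $X\in E$ of $L$, Lemma~\ref{rule} gives $\Psi(X,KX,E)=0$. With \eqref{blocks}, every unit eigenvector $X\in E_\alpha$ of $L$ thus satisfies
\begin{equation}\label{XKX}
\Psi(\cdot,X,KX)=\la\cdot,m_\alpha\xi+U\ra .
\end{equation}
We now differentiate these relations, using $D\Psi=0$.

\smallskip
\emph{Step 1: there is only one space $E_\alpha$.} Suppose that $\beta\neq\alpha$. Let $X$ be a section as in \eqref{XKX}, $Y$ a section of $E_\beta$, and $V\in\dd$. By \eqref{blocks}, the derivative of $\Psi(Y,X,KX)=0$ is $\Psi(D_VY,X,KX)=0$. So
$$
m_\alpha D_V\xi+D_VU\perp E_\beta .
$$
The derivative of $\Psi(\xi,U,Y)=0$ is $\Psi(U,Y,D_V\xi)=\kappa(Y,D_VU)$. By \eqref{blocks} again,
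$$
|U|^2D_V\xi-m_\beta D_VU\perp E_\beta .
$$
Therefore $(m_\alpha m_\beta+|U|^2)D_V\xi\perp E_\beta$ for all $V\in\dd$. By \eqref{DL}, $K\dd\perp E_\beta$, which is absurd. From now on, $M=m$ on $E$.

\smallskip
\emph{Step 2: $\mathfrak a$ is an ideal.} By \eqref{blocks}, we must show that $U=0$. If not, $d\mu\neq0$, and we can work near a point where $\mu U\neq0$. Let $W\in\nn$ be an eigenvector of $L$ with $\la W,U\ra\neq0$. By \eqref{XKX} and Lemma~\ref{rule}, $\lambda_W=\lambda_X=2\mu-\lambda_X$, so $\lambda_W=\mu$. Hence $LU=\mu U$ and $D_U\xi=i\mu U$. Differentiating $\Psi(\xi,\nn,\nn)=0$ along $U$ gives $\Psi(U,\nn,\nn)=0$. With \eqref{blocks}, this shows that
$$
\Psi\big(|U|^2\xi-mU,\cdot,\cdot\big)=0,
$$
which contradicts strictness.

\smallskip
\emph{Step 3: the dimension.} The form $\kappa$ is non-degenerate on $E$, so $\dim_\C E=2d$. Following~\cite{Gray,Nagy}, consider the parallel Hermitian endomorphism $r$ defined by $\la rX,Y\ra=\la\iota_X\Psi,\iota_Y\Psi\ra$. For a unitary basis $(X_l)$ of $E$ made of eigenvectors of $L$, Equation~\eqref{XKX} gives
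$$
\la rX,\xi\ra=\tfrac12\sum_l\Psi(X,X_l,KX_l)=md\,\la X,\xi\ra .
$$
So $r\xi=md\,\xi$. The eigenbundles of $r$ are parallel, so \eqref{DL} shows that $r=md$ on $E$ too. If $\Psi_E$ is the restriction of $\Psi$ to $E$, this means that
\begin{equation}\label{norm}
|\iota_X\Psi_E|^2=m(d-1)|X|^2,\qquad X\in E .
\end{equation}
If $d=1$, then $\mathfrak a$ has dimension three, and it is minimal because a non-zero ideal cannot be smaller.

Assume that $d>1$. By Step 1, $(L-\mu)^2$ is a scalar on $E$, and it is not zero by \eqref{E0} and \eqref{norm}. So $E=E^+\oplus E^-$ is the sum of two eigenspaces of $L$, of dimension $d$, exchanged by $K$. By Lemma~\ref{rule} and \eqref{norm}, $\Psi$ is non-zero on each of them, so $d\geq3$. Let $X,Y$ be sections of $E^+$ and $V,W$ sections of $E^-$. We have $\la D_VX,\xi\ra=-\frac12\kappa(V,X)$, so the derivative of $\Psi(X,Y,W)=0$ along $V$ is
$$
2\Psi(X,Y,D_VW)=\kappa(V,X)\kappa(Y,W)-\kappa(V,Y)\kappa(X,W).
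$$
The left-hand side only involves the component of $D_VW$ in $E^+$, while the right-hand sides span $\Lambda^2(E^+)^*$. Hence $\frac12d(d-1)\leq d$, and $d=3$.

\smallskip
\emph{Step 4: the normal form.} When $d=3$, choose unitary coordinates $x_0$ on $\C\xi$, $x_l$ on $E^+$ and $y_l$ on $E^-$ such that $\kappa=\sqrt m\sum x_l\wedge y_l$. By \eqref{norm}, on $\mathfrak a$,
$$
\Psi/\sqrt m=x_0\wedge\sum_lx_l\wedge y_l+c_+\,x_1\wedge x_2\wedge x_3+c_-\,y_1\wedge y_2\wedge y_3,\qquad|c_\pm|=\sqrt2 .
$$
The $\G$-form on $\R\oplus\C^3$ is $\frac i2x_0\wedge\sum z_l\wedge\bar z_l+\re(z_1\wedge z_2\wedge z_3)$. On the complexification, $x_0$, $z_l/\sqrt2$ and $\bar z_l/\sqrt2$ are unitary coordinates, in which this form has the shape above, with coefficients $i$, $\sqrt2$ and $\sqrt2$. Multiplying the three groups of coordinates by suitable phases identifies the two forms. Finally, the minimal ideals contained in $\mathfrak a$ are preserved by the connected group $\G$, which acts irreducibly. So $\mathfrak a$ is minimal.
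\end{proof}

Consider the product of Lemma~\ref{split} near any point of $H$. On a dense set, $N$ is tangent to one of the factors. By continuity, this holds everywhere, with a locally constant factor $Z_1$. So, locally, $Z=Z_1\times Z'$ and $H=H_1\times Z'$. The shape operator of such a product vanishes on $TZ'$, so $H$ satisfies $A\varphi=\varphi A$ if and only if $H_1$ does. We may therefore assume that $Z=Z_1$, which has real dimension six or fourteen.

\begin{proposition}\label{dim14}
If $Z=Z_1$ has dimension fourteen, then, up to scale, it is locally isomorphic to $\sn^7\times\sn^7$, and $H$ is locally open in $\pi_j^{-1}(\sn^6)$ for an equator $\sn^6$.
\end{proposition}

\begin{proof}
After rescaling, each tangent space can be identified unitarily with $\C^7$ so that $\Psi$ is the complexified $\G$-form. Its stabiliser in $\mathrm U(7)$ is $\G\times\mathbb Z_3$, so $R$ takes its values in $\mathfrak g_2$. Let $R_0$ be the difference between $R$ and the corresponding tensor of $\sn^7\times\sn^7$. For both tensors, the cyclic sum of $R(X,Y)W$ equals that of $T(T(X,Y),W)$. So $R_0$ has all the symmetries of a Riemannian curvature tensor.

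The values of $R_0$ preserve $\R^7$ and commute with $i$. By pair symmetry, $R_0(x,iy)=0$ and $R_0(ix,iy)=R_0(x,y)$ for $x,y\in\R^7$. The Bianchi identity for $(x,y,iz)$, with $z\in\R^7$, then gives $R_0=0$. Thus $R$ has constant components in all these frames, so it is parallel. Two connections with parallel torsion and curvature, which agree at one point, are locally isomorphic~\cite[Ch.~VI, Theorem 7.4]{KN}. The isomorphism preserves the parallel tensors $g$ and $\J$, which proves the first statement.

By Proposition~\ref{ideal} and continuity, $\xi=e^{i\psi}u^0$ locally, with $u^0$ real. For $X\in\dd$, the vector $D_X\xi$ lies in $\dd$, so it is equal to $e^{i\psi}D_Xu^0$. Hence
$$
e^{-i\psi}D_X\xi=ie^{-i\psi}LX+\tfrac12e^{-2i\psi}u^0\times\bar X
$$
is real for all $X\in\dd$, which means that $LX=-\frac i2e^{3i\psi}u^0\times X$. Since $L$ is Hermitian, $e^{3i\psi}=\pm1$. So $\xi$ is vertical for some $\pi_j$, and $H$ is locally open in $\pi_j^{-1}(\Sigma)$. By Lemma~\ref{Sex}, $\Sigma$ is totally geodesic.
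\end{proof}

\section{The case $A\varphi=\varphi A$ in dimension six}

Let $Z$ have dimension six. We scale it so that $M=1$ on $\dd$, which amounts to scalar curvature $30$~\cite{Gray}. A hypersurface carries the $\SU(2)$-structure $(\eta,\omega_1,\omega_2,\omega_3)$, where $\omega_2+i\omega_3=\kappa$. It is \emph{nearly hypo}~\cite{FIMU}, which in our notation means that
\begin{equation}\label{hypo}
d\omega_1=3\eta\wedge\omega_3,\qquad d(\eta\wedge\omega_2)=2\omega_1\wedge\omega_1 .
\end{equation}
Conversely, Conti~\cite{Conti} deduced from the Cartan--K\"ahler theorem that a real analytic $\SU(2)$-structure satisfying \eqref{hypo} is locally induced on a hypersurface of a nearly K\"ahler six-manifold. When $B$ is Einstein, the hypersurfaces below are the slices of the sine cones of~\cite{FIMU}.

\begin{proposition}\label{dim6}
If $A\varphi=\varphi A$, then $\mu$ is locally constant and $H$ is locally isometric to $P(B)$, with $\xi$ vertical, for a K\"ahler surface $B$ of scalar curvature $24(1+\mu^2)$. Every K\"ahler surface of constant scalar curvature at least $24$ arises locally in this way.
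\end{proposition}

\begin{proof}
By \eqref{killing},
\begin{equation}\label{deta}
d\eta=2(\mu\omega_1+\omega_2)+2g\big(i(L-\mu)\,\cdot,\cdot\big).
\end{equation}
The last term is anti-self-dual on $\dd$, because $L-\mu$ is trace-free by Lemma~\ref{rule}. Equation~\eqref{ida} gives $\delta=0$, so $d\mu=\mu'\eta$. Differentiating, $\mu'd\eta=0$ on $\dd$, so $d\mu=0$.

As $T(\dd,\dd)\subset\C\xi$, we have $(\nabla^H_V\omega_l)(X,Y)=0$ for $V,X,Y\in\dd$. Hence $d\omega_l=\eta\wedge\Lie_\xi\omega_l$. Since $\im\gamma=-\omega_1$, Equation~\eqref{lie} gives
$$
d\omega_1=3\eta\wedge\omega_3,\qquad d\omega_2=-3\mu\,\eta\wedge\omega_3,\qquad d\omega_3=3\eta\wedge(\mu\omega_2-\omega_1).
$$
Put $c=\sqrt{1+\mu^2}$ and rotate the triple $(\omega_l)$ by setting
\begin{equation}\label{rot}
\Omega=\frac{\mu\omega_1+\omega_2}c,\qquad \Upsilon=\frac{\mu\omega_2-\omega_1}c+i\omega_3 .
\end{equation}
Then
\begin{equation}\label{kahler}
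d\Omega=0,\qquad d\Upsilon=3ic\,\eta\wedge\Upsilon .
\end{equation}
The metric of $\dd$ and the form $\Omega$ descend to a local space $B$ of orbits of $\xi$. A local section of $H\to B$ pulls $\Upsilon$ back to a $(2,0)$-form of constant norm. So \eqref{kahler} shows that $B$ is K\"ahler, and that $\Upsilon$ identifies $H$ locally with the canonical circle bundle, with $\vartheta=3c\eta$. By \eqref{deta}, the Ricci form $3c\,d\eta$ is the sum of $6c^2\Omega$ and a primitive form. The scalar curvature of $B$ is therefore $24c^2$.

Conversely, let $B$ have K\"ahler form $\Omega$ and constant scalar curvature $24c^2\geq24$. It is real analytic, by elliptic regularity. On $P(B)$, let $\Upsilon$ be the tautological $(2,0)$-form, normalised by $\Upsilon\wedge\bar\Upsilon=2\Omega\wedge\Omega$, and let $\eta=\vartheta/3c$. Then \eqref{kahler} holds. Put $\mu=\sqrt{c^2-1}$ and define the $\omega_l$ by \eqref{rot}. The first equation of \eqref{hypo} follows from \eqref{kahler}. The self-dual part of $d\eta$ is $2c\Omega$, so
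$$
d(\eta\wedge\omega_2)=d\eta\wedge\omega_2=2\Omega\wedge\Omega=2\omega_1\wedge\omega_1 .
$$
By Conti's theorem, $P(B)$ is locally a hypersurface of a nearly K\"ahler six-manifold. Its Hopf vector field is the unit vertical field, which is Killing, so $A\varphi=\varphi A$ by \eqref{killing}.
\end{proof}

Propositions~\ref{ideal}, \ref{dim14} and~\ref{dim6} show that the conditions of Theorem B are necessary, and give its last assertion. The conditions are sufficient by Lemma~\ref{Sex} and \eqref{killing}.

\begin{proof}[Proof of Corollaries~\ref{corT} and~\ref{corH}]
On a twistor space, $\Psi$ is the exterior product of a vertical $1$-form and a non-degenerate horizontal $2$-form~\cite{Nagy}. A form divisible by a $1$-form is neither the $\G$-form nor a sum of two non-zero $3$-forms on complementary subspaces. So a twistor space of dimension at least ten has a single factor, which is not one of those of Theorem B.

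If $Z$ is homogeneous, the splitting of Lemma~\ref{split} is global on its universal cover, and the factors are homogeneous. A six-dimensional factor is then on Butruille's list. We conclude with~\cite{DL} for $\sn^6$, $\CP^3$ and $\F$, and with Theorem A and Lemma~\ref{Sex} (or~\cite{HYZ}) for $\sn^3\times\sn^3$.
\end{proof}

\end{document}
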